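\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\varepsilon}
\newcommand{\hS}{\widehat S}

\begin{document}

\title[Stable large deviations by finite differences]{A short proof of stable large and local\\ large deviations, Cauchy case included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berger's large deviation theorem and of his two local large deviation theorems for random walks attracted to an $\ga$-stable law, $\ga\in(0,2)$. It rests on one observation: the expectation of a smooth function of the walk, viewed at scale $x$, has $k$-th differences in time of order $\bP(|X_1|>x)^k$. The argument uses no exponential moment and treats all values of $\ga$ alike. It also extends to $\ga=1$ the sharp exponent in the truncated bound of Caravenna and Doney. Berger's Fuk--Nagaev inequalities are no longer needed for these results, but we give a direct proof of them too, with a better exponent in the local one.
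\end{abstract}

\maketitle

\section{Introduction}

Large and local large deviations of asymptotically stable random walks are usually derived from exponential inequalities or from estimates on characteristic functions. In both approaches the Cauchy case is the hardest, because its centering is not linear in time. That case was settled by Berger \cite[Thms.~2.1--2.4]{B}. The purpose of this note is to prove his theorems by a simpler method.

\subsection{Setting and notation}

Let $X,X_1,X_2,\dots$ be i.i.d.\ with values in $\bbZ$. Write $S_n=X_1+\dots+X_n$ and $M_n=\max_{i\le n}X_i$, with $S_0=0$ and $M_0=-\infty$. Put
\[
T(x):=\bP(|X|>x),\qquad \mu(x):=\bE\big[X\,;\,|X|\le x\big].
\]
Our standing assumption is that, as $x\to\infty$,
\begin{equation}\label{eq:tail}
T(x)\sim L(x)x^{-\ga},\qquad \frac{\bP(X>x)}{T(x)}\to p,\qquad \frac{\bP(X<-x)}{T(x)}\to q,
\end{equation}
where $\ga\in(0,2)$ and $L$ is slowly varying. One of $p,q$ may vanish. As usual, $L$ is taken bounded away from $0$ and $\infty$ on bounded sets, so that $T(x)\asymp L(x)(1+x)^{-\ga}$ on $[0,\infty)$. Let $a_n>0$ satisfy $nT(a_n)\to1$, and set
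\[
b_n:=0\ \text{ if }\ga<1,\qquad b_n:=n\mu(a_n)\ \text{ if }\ga=1,\qquad b_n:=n\bE[X]\ \text{ if }\ga>1 .
\]
We write $\hS_n:=S_n-\lfloor b_n\rfloor$. Limits ``as $x/a_n\to\infty$'' are uniform in $n\ge1$; since $\inf_n a_n>0$, they entail $x\to\infty$. Constants $c,C$ may change from line to line. They may depend on the law of $X$ and on fixed parameters, but never on $m,n,x,y$.

We use three groups of textbook facts, all of which are also used in \cite{B}.

\smallskip\noindent
\emph{Regular variation} \cite[\S\S1.5--1.6]{BGT}. Karamata's theorem gives
\begin{equation}\label{eq:karamata}
\bE\big[X^2\,;\,|X|\le x\big]\le Cx^2T(x)\qquad\text{for }x\ge1 .
\end{equation}
Potter's bound states that $L(u)/L(v)\le C_\delta\max(u/v,v/u)^\delta$ for any $\delta>0$ and $u,v$ bounded away from $0$. In particular, for any fixed $R$,
\begin{equation}\label{eq:nT}
nT(x)\le C(x/a_n)^{-\ga/2}\ \text{ if }x\ge a_n,\qquad nT(x)\ge c_R>0\ \text{ if }0\le x\le Ra_n .
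\end{equation}
The sequence $(a_n)$ is regularly varying.

\smallskip\noindent
\emph{The stable limit theorem} \cite[IX.8]{F}. The sequence $(S_n-b_n)/a_n$ converges in law to a non-degenerate $\ga$-stable variable $Z$. If $\ga=1$, the support of $Z$ is $\bbR$ \cite[Thm.~24.10]{Sato}.

\smallskip\noindent
\emph{Gnedenko's local limit theorem} \cite[\S50]{GK}. We only need the following consequence, which holds whatever the span of $X$:
\begin{equation}\label{eq:conc}
\sup_{z\in\bbZ}\bP(S_n=z)\le C/a_n .
\end{equation}

\subsection{Organization of the paper and outline of the proof}

Section~\ref{sec:results} contains the four theorems, numbered as in \cite{B}, and a comparison with earlier proofs. The central one is the local large deviation bound, Theorem~\ref{thm:LLD}.

In Section~\ref{sec:diff} we look at the walk at the scale $x$ of the deviation, and center each step by $\mu(x)$ regardless of $\ga$. One step then changes the expectation of a smooth function by $O(T(x))$. Convolution commutes with differentiation, so $k$-th differences in time are $O(T(x)^k)$. The case $k=1$ identifies the centering, the case $k=2$ gives Theorem~\ref{thm:LD}, and larger $k$ replace the Fuk--Nagaev inequalities.

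In Section~\ref{sec:local} we make these estimates local by discarding one block of steps, which proves Theorems~\ref{thm:LLD} and~\ref{thm:improved}. Section~\ref{sec:FN} proves Theorem~\ref{thm:FN}, on which nothing else depends. We do not revisit the applications to ladder epochs and renewal theorems given in \cite[\S3]{B}.

\begin{rem}[Origin of the ideas]
The action of convolution operators on smooth functions is the basis of Trotter's proof of the central limit theorem \cite{T} and of Feller's treatment of stable limits \cite[Ch.~IX]{F}. Lemma~\ref{lem:diff} is a discrete counterpart, uniform in the scale, of the iterated Dynkin formula used for small-time expansions of L\'evy processes by Figueroa-L\'opez and Houdr\'e \cite{FH}. For $k=2$, the corresponding identity for characteristic functions appears in Imbierski and Terhesiu \cite{IT}. Lemma~\ref{lem:local} is the splitting argument of \cite[Prop.~6.1]{B}, with $d$ blocks in place of two. Isolating one big jump, as we do in Section~\ref{sec:improved}, is standard \cite{D,DDS,B}.
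\end{rem}

\section{Large and local large deviations}\label{sec:results}

Assumption \eqref{eq:tail} is in force throughout. We start with the integral estimate.

\begin{theorem}\label{thm:LD}
As $x/a_n\to\infty$,
\begin{align*}
\bP(S_n-b_n>x)&=(p+o(1))\,nL(x)x^{-\ga},\\
\bP(S_n-b_n<-x)&=(q+o(1))\,nL(x)x^{-\ga}.
\end{align*}
\end{theorem}

For $\ga\ne1$ this is classical, see \cite{H,N,DDS}. For $\ga=1$, the full range $x/a_n\to\infty$ was reached in \cite{B}, by means of inequality \eqref{eq:FN} below. The Fourier approach of \cite{IT} yields error terms, for particular tails and in a smaller range.

\subsection{Local large deviations}

In local statements, $x$ is an integer.

\begin{theorem}\label{thm:FN}
Let $\ga=1$ and $\gep\in(0,1)$. There are $c_1,c_2,c_3>0$ such that, whenever $1\le y\le x$ and $x\ge a_n$,
\begin{align}
\bP(S_n-b_n\ge x\,;\,M_n\le y)&\le e^{\frac xy}\Big(1+\frac{c_1x}{nL(y)}\Big)^{-(1-\gep)\frac xy}+e^{-c_2(x/a_n)^{1/\gep}},\label{eq:FN}\\
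c_3a_n\,\bP(\hS_n=x\,;\,M_n\le y)&\le e^{\frac xy}\Big(1+\frac{c_1x}{nL(y)}\Big)^{-(1-\gep)\frac xy}+e^{-c_2(x/a_n)^{1/\gep}}.\label{eq:FNloc}
\end{align}
\end{theorem}

In \cite{B}, inequality \eqref{eq:FNloc} has the weaker exponent $(1-\gep)x/(2y)$. For $\gep\ge1$ the right-hand sides exceed $1$, so by \eqref{eq:conc} there is nothing to prove.

\begin{theorem}\label{thm:LLD}
Let $\ga\in(0,2)$. There is a constant $C$ such that, for all $n\ge1$ and $x\in\bbZ$,
\begin{equation}\label{eq:LLD}
\bP(\hS_n=x)\le\frac{C}{a_n}\,nL(|x|)(1+|x|)^{-\ga}.
\end{equation}
If $p=0$ (resp.\ $q=0$), then $C$ can be replaced by $o(1)$ as $x/a_n\to+\infty$ (resp.\ $-\infty$). Moreover, for each $\gamma\in(0,\infty)$ there is $C_\gamma$ such that, for all $n\ge1$ and $x\ge0$,
\begin{equation}\label{eq:LLDtrunc}
\bP(\hS_n=x\,;\,M_n\le\gamma x)\le\frac{C_\gamma}{a_n}\big(nT(x)\big)^{\lceil1/\gamma\rceil}.
\end{equation}
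\end{theorem}

For $\ga\neq1$, both bounds are due to Caravenna and Doney \cite[Thm.~1.1]{CD}, whose starting point is a Fuk--Nagaev inequality. For $\ga=1$, Berger deduces \eqref{eq:LLD} from his version of Theorem~\ref{thm:FN}. He quotes Nagaev's inequalities \cite{N}, separates the positive and negative parts of the steps, proves a lower deviation bound for the latter, and compares the centerings at several scales. The exponent $\lceil1/\gamma\rceil$ for $\ga=1$ is mentioned as a possible improvement after \cite[Prop.~6.1]{B}.

Melbourne and Terhesiu \cite{MT} later found a Fourier proof of \eqref{eq:LLD}, which extends to $\ga=2$, to higher dimensions and to dynamical systems. It requires different arguments for $\ga<1$ and $\ga>1$, and it does not cover the asymmetric Cauchy case.

\subsection{Improved local large deviations}

A local assumption on the steps allows one to replace $1/a_n$ by $1/x$ in \eqref{eq:LLD}.

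\begin{theorem}\label{thm:improved}
Let $\ga\in(0,2)$.
\begin{enumerate}
\item[(i)] If $\bP(X=j)=O(L(j)j^{-1-\ga})$ as $j\to+\infty$, then
\[
\bP(\hS_n=x)\le C\,nL(x)x^{-1-\ga}\qquad\text{for all }n\ge1,\ x\ge a_n .
\]
\item[(ii)] If $\bP(X=j)=(p\ga+o(1))L(j)j^{-1-\ga}$ as $j\to+\infty$, then
\[
\bP(\hS_n=x)=(p\ga+o(1))\,nL(x)x^{-1-\ga}\qquad\text{as }x/a_n\to\infty .
\]
\end{enumerate}
The same holds with $\bP(X=-j)$, $\bP(\hS_n=-x)$ and $q$ in place of $\bP(X=j)$, $\bP(\hS_n=x)$ and $p$.
\end{theorem}

For $\ga<1$ this goes back to Doney \cite{D}. The general proof in \cite[\S6.2]{B} distinguishes four ranges for $M_n$ and decomposes one of them dyadically. Here a single cut will do.

\section{Finite differences in time: proof of Theorem~\ref{thm:LD}}\label{sec:diff}

In this section and the next, the only property of $(b_n)$ that we use is the tightness of $(S_n-b_n)/a_n$. It is preserved if $X$ is replaced by $-X$ and $b_n$ by $-b_n$ or $-\lfloor b_n\rfloor$. It is therefore enough to consider deviations to the right.

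\subsection{The key lemma}

For $x\ge1$ and $m\ge0$, put
\[
W_m:=\frac{S_m-m\mu(x)}{x}.
\]
For a sequence $u$, write $\nabla u(m):=u(m+1)-u(m)$.

\begin{lemma}\label{lem:diff}
Fix $k\ge1$, $\gamma\in(0,\infty]$, and a smooth function $f$ that is bounded together with each of its derivatives. Let $u(m):=\bE[f(W_m)\,;\,M_m\le\gamma x]$. Then
\[
|\nabla^ku(m)|\le C\,T(x)^k\qquad\text{for all }m\ge0,\ x\ge1 .
\]
\end{lemma}

\begin{proof}
Define $Qg(w):=\bE[g(w+W_1)\,;\,X_1\le\gamma x]$ and $\|g\|_j:=\max_{0\le i\le j}\sup|g^{(i)}|$. Then $u(m)=Q^mf(0)$, hence
\[
|\nabla^ku(m)|=|Q^m(Q-I)^kf(0)|\le\|(Q-I)^kf\|_0 .
\]
Let $A:=\{|X_1|\le x\}$. By the choice of centering and \eqref{eq:karamata},
\[
\big|\bE[W_1;A]\big|=\frac{|\mu(x)|}{x}\,T(x)\le T(x),\qquad
\bE[W_1^2;A]\le\frac{\operatorname{Var}(X_1\ind_A)}{x^2}\le CT(x).
\]
Taylor's formula thus gives $\big|\bE[g(w+W_1)-g(w)\,;A]\big|\le CT(x)\|g\|_2$. The events $A^c$ and $\{X_1>\gamma x\}$ have probability $O(T(x))$, so $\|(Q-I)g\|_0\le CT(x)\|g\|_2$. Since $Q$ commutes with differentiation,
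\[
\|(Q-I)g\|_j\le CT(x)\|g\|_{j+2}\qquad\text{for every }j\ge0.
\]
Applying this $k$ times gives $\|(Q-I)^kf\|_0\le (CT(x))^k\|f\|_{2k}$.
\end{proof}

We combine the lemma with the following fact, obtained by summing $k$ times:
\begin{equation}\label{eq:sum}
v(0)=\dots=v(k-1)=0\quad\Longrightarrow\quad|v(m)|\le m^k\sup|\nabla^kv| .
\end{equation}

\subsection{Three consequences}

\begin{proposition}\label{prop:three}
Fix $t>0$. As $x/a_n\to\infty$, uniformly in $0\le m\le n$:
\begin{enumerate}
\item[(i)] $n\mu(x)-b_n=o(x)$;
\item[(ii)] $\bP(W_m>t)=p\,t^{-\ga}\,mT(x)+o(nT(x))$;
\item[(iii)] $\bP(W_m>t\,;\,M_m\le\gamma x)=O\big((nT(x))^k\big)$, for any fixed integer $k\ge1$ and $\gamma\in(0,\infty)$ such that $(k-1)\gamma<t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $nT(x)\to0$ by \eqref{eq:nT}, and $\mu(x)/x\to0$ by dominated convergence.

(i) Take $k=1$, $\gamma=\infty$ and $f(w)=w^2/(1+w^2)$. Lemma~\ref{lem:diff} and \eqref{eq:sum} give $\bE f(W_n)\le CnT(x)$, so $W_n\to0$ in probability. By tightness, $(S_n-b_n)/x\to0$ in probability as well. The difference of these two variables is the deterministic number $(n\mu(x)-b_n)/x$, which must then tend to $0$.

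(ii) For $0<s<t$, let $f$ be smooth with $\ind_{(t,\infty)}\le f\le\ind_{(s,\infty)}$. Take $k=2$ and $\gamma=\infty$, and apply \eqref{eq:sum} to $v(m)=u(m)-mu(1)$. We get $|u(m)-mu(1)|\le C(nT(x))^2$, whence
\begin{align*}
\bP(W_m>t)&\le m\bP(W_1>s)+o(nT(x))=p\,s^{-\ga}\,mT(x)+o(nT(x)),\\
\bP(W_m>s)&\ge m\bP(W_1>t)-o(nT(x))=p\,t^{-\ga}\,mT(x)-o(nT(x)),
\end{align*}
by \eqref{eq:tail}. This holds for all $0<s<t$. Let $s\uparrow t$ in the first line and $t\downarrow s$ in the second.

(iii) Use the same $f$, with $(k-1)\gamma<s<t$. On $\{M_j\le\gamma x\}$ we have $W_j\le j(\gamma+|\mu(x)|/x)$, which is at most $s$ for all $j\le k-1$ once $x$ is large. Thus $u(0)=\dots=u(k-1)=0$, and \eqref{eq:sum} gives $u(m)\le C(mT(x))^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
Fix $\eta\in(0,1)$. By (i), for $x/a_n$ large,
\[
\{W_n>1+\eta\}\subset\{S_n-b_n>x\}\subset\{W_n>1-\eta\}.
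\]
Apply (ii) with $m=n$ and let $\eta\downarrow0$.
\end{proof}

\section{Local large deviations: proof of Theorems~\ref{thm:LLD} and~\ref{thm:improved}}\label{sec:local}

\subsection{From integral to local bounds}

\begin{lemma}\label{lem:local}
Fix $\gep\in(0,1)$. Let $n,x\ge1$ and $y\in(0,\infty]$, and let $\nu\in\bbR$ satisfy $|n\nu-\lfloor b_n\rfloor|\le\gep x/2$. Then
\[
\bP(\hS_n=x\,;\,M_n\le y)\le\frac{C_\gep}{a_n}\,\max_{0\le m\le n}\bP\big(S_m-m\nu>(1-\gep)x\,;\,M_m\le y\big),
\]
where $C_\gep$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
Split $\{1,\dots,n\}$ into $d=\lceil2/\gep\rceil$ blocks of size $\lfloor n/d\rfloor$ or $\lceil n/d\rceil$. Let $E_j$ be the event that, over the indices $i$ outside block $j$, all $X_i\le y$ and the sum of the $X_i-\nu$ exceeds $(1-\gep)x$.

On $\{\hS_n=x,\,M_n\le y\}$, the total $S_n-n\nu$ is at least $(1-\gep/2)x$, and some block contributes at most a fraction $1/d\le\gep/2$ of it. Since $(1-\gep/2)^2>1-\gep$, some $E_j$ occurs.

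Given the steps outside block $j$, the event $\{\hS_n=x\}$ prescribes the sum over block $j$. By \eqref{eq:conc} and the regular variation of $(a_n)$, it has conditional probability at most $C/a_n$ (for $n<d$, enlarge $C$). The left-hand side is therefore at most $(C/a_n)\sum_{j=1}^d\bP(E_j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LLD}}

By Proposition~\ref{prop:three}(i), Lemma~\ref{lem:local} applies with $\nu=\mu(x)$ when $x/a_n$ is large. For $\gamma\in(0,\infty]$ it gives
\[
\bP(\hS_n=x\,;\,M_n\le\gamma x)\le\frac{C_\gep}{a_n}\max_{0\le m\le n}\bP(W_m>1-\gep\,;\,M_m\le\gamma x).
\]
For $\gamma=\infty$ and $\gep=1/2$, the maximum is $(2^\ga p+o(1))\,nT(x)$ by Proposition~\ref{prop:three}(ii). For $\gamma<\infty$, put $k=\lceil1/\gamma\rceil$ and choose $0<\gep<1-(k-1)\gamma$. The maximum is then $O((nT(x))^k)$ by Proposition~\ref{prop:three}(iii).

This proves the assertion for $p=0$, and also \eqref{eq:LLD} and \eqref{eq:LLDtrunc} for $x\ge Ra_n$ with $R$ large. For $0\le x\le Ra_n$ we have $nT(x)\ge c_R$, so both bounds follow from \eqref{eq:conc}.\qed

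\subsection{Proof of Theorem~\ref{thm:improved}}\label{sec:improved}

Write $\pi(j):=\bP(X=j)$. Under either hypothesis, $\pi(j)\le CT(j)/j$ for $j\ge1$. For $a_n\le x\le Ra_n$, the bound in (i) follows from \eqref{eq:nT} and \eqref{eq:conc}. We may thus let $x/a_n\to\infty$.

Fix an integer $k>1+2/\ga$. By \eqref{eq:LLDtrunc} and \eqref{eq:nT},
\begin{equation}\label{eq:small}
\bP(\hS_n=x\,;\,M_n\le x/k)\le C\,\frac{nT(x)}{x}\Big(\frac{x}{a_n}\Big)^{1-(k-1)\ga/2}=o\Big(\frac{nT(x)}x\Big).
\end{equation}
Let $Y:=x+\lfloor b_n\rfloor-S_{n-1}$ be the value that $X_n$ must take for $\hS_n$ to equal $x$, and set
\[
V:=\frac{x}{T(x)}\,\pi(Y)\,\ind_{\{Y>x/k\}} .
\]
Asking for exactly one step above $x/k$ gives the first inequality below, and a union bound gives the second:
\[
\bE[V\,;\,M_{n-1}\le x/k]\le\frac{x}{nT(x)}\,\bP(\hS_n=x\,;\,M_n>x/k)\le\bE[V].
\]
Now $V\le CkT(x/k)/T(x)$ is bounded. With \eqref{eq:small}, this proves (i).

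By tightness, $Y/x=1+(X_n-\hS_n)/x\to1$ in probability. Under the hypothesis of (ii) it follows that $V\to p\ga$ in probability. Also, $\bP(M_{n-1}>x/k)\le nT(x/k)\to0$. By bounded convergence both expectations tend to $p\ga$, and (ii) follows.\qed

\section{Fuk--Nagaev inequalities: proof of Theorem~\ref{thm:FN}}\label{sec:FN}

Here $\ga=1$. The first step below is the classical computation of Bennett \cite{Be} and Fuk and Nagaev \cite{FN}, which centers the steps at $\mu(y)$. For very small $y$ this centering may be far from $b_n/n$. We avoid such $y$ by noting that both probabilities in the theorem are non-decreasing in $y$.

Using \eqref{eq:karamata}, choose $c_1$ so that $\bE[X^2;|X|\le y]\le yL(y)/c_1$ for $y\ge1$. Put
\[
B(y):=e^{\frac xy}\Big(1+\frac{c_1x}{nL(y)}\Big)^{-(1-\gep)\frac xy},\qquad r:=\frac{x}{a_n}\ge1,\qquad y_0:=x\,r^{-1/\gep}.
\]

\smallskip\noindent
\emph{Step 1: the exponential bound.}
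Let $y\ge1$ and $\lambda:=\log\big(1+\frac{c_1x}{nL(y)}\big)$. Since $z\mapsto(e^z-1-z)/z^2$ is increasing,
\[
e^{\lambda X/y}\ind_{\{X\le y\}}\le1+\Big(\frac{\lambda X}{y}+(e^\lambda-1)\frac{X^2}{y^2}\Big)\ind_{\{|X|\le y\}} .
\]
Hence $\bE[e^{\lambda X/y};X\le y]\le\exp\big(\frac{\lambda\mu(y)}y+\frac x{ny}\big)$. By Markov's inequality,
\begin{equation}\label{eq:bennett}
\bP\big(S_m-m\mu(y)>(1-\gep)x\,;\,M_m\le y\big)\le B(y)\qquad\text{for }0\le m\le n .
\end{equation}

\smallskip\noindent
\emph{Step 2: $r$ large and $\max(1,y_0)\le y\le x$.}
Let $[v,w]$ be the interval with endpoints $y$ and $a_n$. Then $w/v\le r^{1/\gep}$, and Potter's bound with $\delta=\gep/2$ gives
\begin{equation}\label{eq:potter}
nL(z)\le CnL(a_n)\sqrt r\le Cx/\sqrt r\qquad\text{for }z\in[v,w].
\end{equation}
Consequently,
\[
|n\mu(y)-b_n|\le nvT(v)+n\int_v^wT(z)\,dz\le Cx\,\frac{1+\log r}{\sqrt r}.
\]
So there is $R$ such that $|n\mu(y)-b_n|+1\le\gep x/2$ whenever $r\ge R$. Then \eqref{eq:bennett}, together with Lemma~\ref{lem:local} for $\nu=\mu(y)$, yields
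\begin{equation}\label{eq:both}
\bP(S_n-b_n\ge x\,;\,M_n\le y)\le B(y),\qquad a_n\bP(\hS_n=x\,;\,M_n\le y)\le C_\gep B(y).
\end{equation}

\smallskip\noindent
\emph{Step 3: $r\ge R$ and $1\le y<y_0$.}
By monotonicity, \eqref{eq:both} holds with $B(y_0)$ on the right-hand sides. By \eqref{eq:potter}, $x/(nL(y_0))\ge c\sqrt r$. After enlarging $R$, we thus have $\big(1+\frac{c_1x}{nL(y_0)}\big)^{1-\gep}\ge e^2$, and so
\[
B(y_0)\le e^{-x/y_0}=e^{-r^{1/\gep}}.
\]
This proves the theorem for $r\ge R$, with any $c_2\le1$ and $c_3\le1/C_\gep$.

\smallskip\noindent
\emph{Step 4: $1\le r\le R$.}
The left-hand side of \eqref{eq:FN} is at most
\[
\rho_n:=\bP(S_n-b_n\ge a_n\,;\,M_n\le Ra_n).
\]
Each $\rho_n$ is less than $1$, because this event confines the unbounded variable $X_1$ to a bounded interval. Moreover $\limsup_n\rho_n\le\bP(Z\ge1)<1$. Hence $\sup_n\rho_n\le e^{-c_2R^{1/\gep}}$ for $c_2$ small enough, which gives \eqref{eq:FN}. Finally, \eqref{eq:FNloc} follows from \eqref{eq:conc} for $c_3$ small enough.\qed

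\begin{rem}
The two refinements mentioned in \cite[Thm.~2.2]{B} come out of the same proof. If $X$ is symmetric, then $\mu\equiv0$, and Step~1 gives \eqref{eq:FN} with $\gep=0$ and no second term.

Suppose now that $X\ge0$ and $r\ge R$. For $y\le a_n$ we have $n\mu(y)\le b_n$, so Steps~1 and~2 give \eqref{eq:FN} without its second term. One also has $\bP(S_n-b_n\le-x)\le e^{-r^{1/\gep}}$. Indeed, the event is empty unless $r\le b_n/a_n$. Since $b_n/a_n=O(a_n^{\gep/2})$, this forces $y_0>1$ if $R$ is large. Step~3 then applies to $-X$, for which the constraint on the maximum is void.
\end{rem}

\end{document}
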